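\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\SP}{\#\mathsf{P}}

\begin{document}

\title[Constituents of plethysms below the maximal ones]{Positive rules for constituents of plethysms\\ of Schur functions below the maximal ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paget and Wildon found the maximal and minimal constituents, in the dominance order, of a plethysm of two arbitrary Schur functions; with de Boeck they then found the multiplicities. We prove positive combinatorial rules for the multiplicity of $s_\lambda$ for two larger classes of partitions, again for an arbitrary plethysm. The first class is the whole of the next layer: every constituent above $\lambda$ covers $\lambda$. In the second class $\lambda$ may lie at any depth, provided the constituents above it arise by moving boxes within a fixed set of disjoint pairs of adjacent rows. A single theorem contains both rules, and places these multiplicities in $\SP$. The corresponding results near the minimal constituents follow by a sign twist.
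\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$, $\nu$ and $\lambda$ be partitions of $m$, $n$ and $mn$. Call a partition $\kappa$ a \emph{constituent} if $\langle s_\nu\circ s_\mu,s_\kappa\rangle>0$, or equivalently, if the Specht module $S^\kappa$ occurs in the generalized Foulkes module $H_\mu^\nu$. Paget and Wildon \cite{PW} characterized the constituents that are maximal in the dominance order $\unrhd$. De Boeck, Paget and Wildon \cite[Theorem~1.5]{dBPW} showed that the multiplicity of a maximal constituent $\lambda$ is the number of plethystic semistandard tableaux of weight $\lambda$. Once some constituent lies above $\lambda$ this count is too large, and the usual correction is an alternating sum. Theorems~\ref{thm:depth} and~\ref{thm:pairs} remove the signs for two classes of non-maximal partitions, with no restriction on $\mu$ or $\nu$.

We need two definitions to state them. The first measures how far $\lambda$ is from being maximal.

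\begin{definition}\label{defn:depth}\
\begin{enumerate}
\item The partition $\lambda$ has \emph{depth at most one} if every constituent $\kappa\rhd\lambda$ covers $\lambda$ in the dominance order.
\item An index $i$ is \emph{slack} for $\lambda$ if $\kappa_1+\cdots+\kappa_i>\lambda_1+\cdots+\lambda_i$ for some constituent $\kappa\unrhd\lambda$.
\end{enumerate}
\end{definition}

A maximal constituent has depth at most one and has no slack indices.

Let $d$ be the number of parts of $\lambda$ and let $B$ be the set of semistandard $\mu$-tableaux with entries in $\{1,\ldots,d\}$. An \emph{$i$-arrow} is a pair $t\to u$ in $B$ with $u=f_it$, where $f_i$ is the crystal operator recalled in \S\ref{subsec:crystals}. For an interval $I\subseteq\{1,\ldots,d\}$, an \emph{$I$-arrow} is an $i$-arrow with $i,i+1\in I$. The \emph{$I$-components} are the connected components of $B$ under the $I$-arrows; fix a total order on them. A \emph{block} is a maximal interval on which the parts of $\lambda$ are equal. Let $I(i)$ be the union of the blocks containing $i$ and $i+1$.

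\begin{definition}\label{defn:marked}\
\begin{enumerate}
\item A \emph{family} is a multiset $\M$ of $n$ elements of $B$. We write $\M(t)$ for the multiplicity of $t$. The \emph{weight} of $\M$ is its total content. The family is \emph{feasible} if its multiplicities, in decreasing order, form a partition dominated by $\nu$.
\item An arrow $A=(t\to u)$ is a \emph{descent} of $\M$ if $\M(t)>\M(u)$, and an \emph{ascent} if $\M(t)<\M(u)$. If $\M(u)>0$, then $\M^A$ is the family obtained by replacing one copy of $u$ with $t$.
\item Let $\ell_i(t)$ be the sum of the distances from the entries of $t$ to the interval $I(i)$. Order the $i$-arrows $t\to u$ by increasing $\ell_i(t)$, then by their $I(i)$-components, and then in any fixed way.
\item An $i$-arrow $A$ is \emph{marked} in a family $\M$ of weight $\lambda$ if $\M^A$ is defined and feasible, and $A$ is the first $i$-arrow that is a descent of $\M^A$.
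\item A feasible family $\M$ of weight $\lambda$ is \emph{exceptional} if, for some block $I$ with $|I|\ge3$, there is exactly one $I$-component on which $\M$ is non-constant.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:depth}
Suppose that $\lambda$ has depth at most one. In each feasible non-exceptional family of weight $\lambda$, the marked arrows divide $B$ into disjoint directed paths, and
\[ \langle s_\nu\circ s_\mu,s_\lambda\rangle=\sum_{\M}\Bigl\langle s_\nu,\ \prod_P s_{\M(P)}\Bigr\rangle . \]
The sum is over those feasible non-exceptional families $\M$ of weight $\lambda$ in which no marked arrow is an ascent. The product is over the paths $P$, including those with one vertex, and $\M(P)$ is the partition formed by the multiplicities along $P$.
\end{theorem}

Each summand is a Littlewood--Richardson coefficient. It counts the plethystic semistandard tableaux with content $\M$ that satisfy the lattice condition along each marked arrow.

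The second theorem uses \emph{lists} and \emph{fillings}, which generalize the pair $(\nu,\mu)$ and its plethystic tableaux (\S\ref{subsec:lists}). It also uses \emph{$\tau$-steps}, which lead from one list to another and consist of Littlewood--Richardson tableaux and labelled trees (Definition~\ref{defn:step}).

\begin{theorem}\label{thm:pairs}
Suppose that the slack indices for $\lambda$ are $j_1<\cdots<j_k$ and that no two of them are consecutive. Let $\tau^l=(\lambda_{j_l},\lambda_{j_l+1})$ and let $\bar\lambda$ be formed by the remaining parts of $\lambda$. Then $\langle s_\nu\circ s_\mu,s_\lambda\rangle$ is the number of ways to take a $\tau^1$-step, \ldots, a $\tau^k$-step in turn, starting at the list $((\nu,\varnothing))$, and then to choose a filling of weight $\bar\lambda$ for the final list.
\end{theorem}

If $\lambda$ is maximal then no arrow is marked, no family is exceptional and $k=0$. Each theorem then reduces to \cite[Theorem~1.5]{dBPW}. Theorem~\ref{thm:depth} allows many consecutive slack indices, while Theorem~\ref{thm:pairs} allows unbounded depth. Both are special cases of Theorem~\ref{thm:general}.

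\begin{example}
Take $\mu=\nu=(2,1)$ and write tableaux by rows, as in $11/2$. The maximal constituents are $(6,2,1)$ and $(5,4)$. Both cover $\lambda=(5,3,1)$, so $\lambda$ has depth at most one, and the indices $1$ and $2$ are slack. The feasible families of weight $\lambda$ are below.
\[
\begin{array}{lll}
\text{Family} & \text{Marked arrows} & \text{Contribution}\\ \hline
\{11/2,\ 11/2,\ 12/3\} & \text{none} & \langle s_{(2,1)},s_{(2)}s_{(1)}\rangle=1\\
\{11/2,\ 11/2,\ 13/2\} & 12/2\to13/2\ \text{(an ascent)} & 0\\
\{11/2,\ 12/2,\ 11/3\} & 11/2\to12/2 & \langle s_{(2,1)},s_{(1,1)}s_{(1)}\rangle=1
\end{array}
\]
For instance, raising the second family gives $\{11/2,11/2,12/2\}$. Its descents among the $2$-arrows start at $12/2$ and $11/2$, and $\ell_2(12/2)=1<2=\ell_2(11/2)$. The multiplicity of $s_{(5,3,1)}$ is therefore $2$.
\end{example}

\subsection*{Motivation}
Stanley \cite[Problem~9]{Stanley} asked for a positive combinatorial rule for all plethysm coefficients. A common formalization asks whether they lie in $\SP$. They are $\SP$-hard to compute \cite{FI} and lie in the quantum class $\#\mathsf{BQP}$ \cite{CHPPW}, but membership of $\SP$ is open. We do not solve this problem. Our rules work downwards from the maximal constituents, and Proposition~\ref{prop:Kronecker} shows that the first case excluded from Theorem~\ref{thm:pairs} already contains all Kronecker products of three-row characters.

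\subsection*{Background}
The closest earlier result is \cite[Theorem~1.5]{dBPW}. Paget and Wildon later used twisted dominance orders to prove stability theorems \cite{PW2}. For partitions $\lambda$ with two rows, Pak, Panova and Swanson \cite{PPS} gave a positive rule in terms of trees, based on O'Hara's proof \cite{OHara} that Gaussian coefficients are unimodal. All such $\lambda$ satisfy the hypothesis of Theorem~\ref{thm:pairs}. Lauda and Panova \cite{LP} recently combined these trees with identities of Kirillov \cite{Kirillov} and of Kirillov, Schilling and Shimozono \cite{KSS} to treat Kronecker coefficients in which one partition has two rows.

The trees in \S\ref{sec:steps} are adapted from \cite{PPS,LP}, and the case $a=1$ of Proposition~\ref{prop:fermionic} is \cite[Theorem~5.3]{LP}. What Theorem~\ref{thm:pairs} adds is that this construction, taken for all $a$, can be iterated inside an arbitrary plethysm. Lemma~\ref{lemma:cut} is a standard reduction to a Levi subgroup, in the spirit of Brion \cite{Brion}. Theorem~\ref{thm:depth} needs a different argument. The order in Definition~\ref{defn:marked}(iii) was suggested by the commuting crystal structures on matrices in \cite{DK,vL}.

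\subsection*{Outline}
Notation and preliminary results are in \S\ref{sec:prelim}. In \S\ref{sec:depth} we write a multiplicity at depth one as a difference and cancel the exceptional families. In \S\ref{sec:paths} we show that the marked arrows form paths, and use this to cancel the remaining negative terms. Section~\ref{sec:steps}, which is independent of these two sections, shows how to remove two rows from $\lambda$ without introducing signs. The main theorems are proved in \S\ref{sec:proofs}. Applications, and the limits of the results, are in \S\ref{sec:applications}.

\section{Preliminary definitions and results}\label{sec:prelim}

\subsection{Symmetric functions}
We follow \cite[Chapter~I]{Macdonald} and write $*$ for the Kronecker product. We use the identities
\begin{align}
s_\delta\circ(F_1+\cdots+F_p)&=\sum_{\gamma^1,\ldots,\gamma^p}\langle s_\delta,s_{\gamma^1}\cdots s_{\gamma^p}\rangle\prod_{l}s_{\gamma^l}\circ F_l,\label{eq:sum}\\
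s_\gamma\circ(FG)&=\sum_\delta\bigl((s_\gamma*s_\delta)\circ F\bigr)(s_\delta\circ G).\label{eq:product}
\end{align}
Definition~\ref{defn:depth} applies to any homogeneous Schur-positive function $F$. Let $N(\omega)=\langle F,h_\omega\rangle$ be the coefficient of $x^\omega$ in $F$. It is positive exactly when some constituent of $F$ dominates the decreasing rearrangement of $\omega$. Let $\varepsilon_i$ be the $i$th unit vector and put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$.

\subsection{Crystals}\label{subsec:crystals}
Read a semistandard tableau, possibly skew, along its rows from the bottom row upwards. Match each $i+1$ with a later $i$, as for brackets. The operator $f_i$ changes the last unmatched $i$ to $i+1$, and its partial inverse $e_i$ changes the first unmatched $i+1$ to $i$. We use the following standard facts; see \cite{BS}.
\begin{itemize}
\item[(C1)] The $i$-arrows form disjoint paths. Along each path, the number of entries $i$ minus the number of entries $i+1$ takes the values $p,p-2,\ldots,-p$ for some $p$.
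\item[(C2)] If $i\ne j$ and both $f_it$ and $f_jt$ are defined, then $f_jf_it$ is defined. The same holds for $e_i$ and $e_j$. If $|i-j|\ge2$, then the operators for $i$ commute with those for $j$.
\item[(C3)] If $|I|=k$, each $I$-component is the crystal $B(\sigma)$ of an irreducible $\mathfrak{sl}_k$-module of some highest weight $\sigma$.
\end{itemize}
Let $\varpi_1,\ldots,\varpi_{k-1}$ be the fundamental weights. We call $B(\varpi_1)$ and $B(\varpi_{k-1})$ \emph{standard}; each is a path with $k$ vertices and one $i$-arrow for each $i$. We call $B(\varpi_1+\varpi_{k-1})$ \emph{adjoint}; each of its elements of weight zero is the target of exactly one arrow.

\subsection{Lists, families and fillings}\label{subsec:lists}
A \emph{list} $\bL$ is a finite sequence of pairs of partitions $(\delta^c,\eta^c)$ with $\eta^c\subseteq\mu$. Set
\[ F_\bL=\prod_c s_{\delta^c}\circ s_{\mu/\eta^c}. \]
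The list $((\nu,\varnothing))$ gives $s_\nu\circ s_\mu$.

Let $\lambda$ be a partition of the degree of $F_\bL$, with $d$ parts. Let $B_c$ be the set of semistandard tableaux of shape $\mu/\eta^c$ with entries at most $d$, and let $B$ be the disjoint union of the $B_c$. A family now has $|\delta^c|$ members in $B_c$ for each $c$. It is feasible if, for each $c$, its sorted multiplicities on $B_c$ are dominated by $\delta^c$. The rest of Definition~\ref{defn:marked} is unchanged.

Given a total order on $B$, a \emph{filling} of $\M$ is a tuple of semistandard tableaux of shapes $\delta^c$, with entries in $B_c$, whose multiset of entries is $\M$. Its weight is that of $\M$. The number $K(\M)$ of fillings is a product of Kostka numbers. It does not depend on the order, and is positive exactly when $\M$ is feasible. By the definition of plethysm, for $F=F_\bL$ and $\omega$ of length $d$,
\[ N(\omega)=\sum_{\M\text{ of weight }\omega}K(\M). \]

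\begin{lemma}\label{lemma:moves}\
\begin{enumerate}
\item Permuting the multiplicities of $\M$ within some $B_c$ does not change $K(\M)$.
\item If $A$ is an ascent of a feasible family $\M$, then $\M^A$ is feasible. If $A$ is a descent of a feasible family $\K$, then $\K=\M^A$ for a unique feasible family $\M$.
\item Consider a multiset of elements of $B$, of weight $\omega$. If no $i$-arrow is an ascent, then $\omega_i\ge\omega_{i+1}$, with equality only if no $i$-arrow is a descent. If no $i$-arrow is a descent, then $\omega_i\le\omega_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the symmetry of Kostka numbers. Moving a unit from a larger multiplicity to a smaller one weakly lowers the sorted multiplicities in the dominance order, which gives (ii). For (iii), sum over the paths in (C1).
\end{proof}

\subsection{Cutting a partition}

\begin{lemma}\label{lemma:cut}
Let $F$ be Schur-positive. Cut $\lambda$ into segments of consecutive parts, cutting after row $i$ only if $i$ is not slack. Group the segments in any way, and let $\pi^1,\ldots,\pi^p$ be the partitions formed by the groups. Then $\langle F,s_\lambda\rangle=\langle F,s_{\pi^1}\cdots s_{\pi^p}\rangle$.
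\end{lemma}

\begin{proof}
Let $R$ be the product of the Schur functions of the segments. A product $s_\alpha s_\beta$ contains the Schur function whose parts are those of $\alpha$ and $\beta$. Hence
\[ \langle F,s_\lambda\rangle\le\langle F,s_{\pi^1}\cdots s_{\pi^p}\rangle\le\langle F,R\rangle. \]
Suppose that $s_\kappa$ occurs in both $F$ and $R$. Since $h_\lambda-R$ is Schur-positive, $\kappa\unrhd\lambda$. So $\kappa$ and $\lambda$ have equal partial sums at the cuts.

Divide $x_1,\ldots,x_d$ into sets according to the segments. Then $\langle s_\kappa,R\rangle$ is the coefficient in $s_\kappa(x_1,\ldots,x_d)$ of the product of the Schur polynomials of the segments of $\lambda$, each taken in its own set of variables. In a $\kappa$-tableau of this multidegree, the letters of each segment fill exactly the rows of that segment. The coefficient is therefore $1$ if $\kappa=\lambda$ and $0$ otherwise. Thus $\langle F,R\rangle=\langle F,s_\lambda\rangle$.
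\end{proof}

\section{Families at depth one}\label{sec:depth}

In this section and the next, $F=F_\bL$ and $\lambda$ has depth at most one for $F$. Call $i$ \emph{live} if $N(\lambda+\alpha_i)>0$.

\subsection{The weights above $\lambda$}

\begin{lemma}\label{lemma:weights}\
\begin{enumerate}
\item Let $\beta=\sum\beta_i\alpha_i\ne0$, with each $\beta_i$ a non-negative integer, and suppose that $N(\lambda+\beta)>0$. Then every $\beta_i\le1$, and $I(i)$ is the same interval for all $i$ with $\beta_i\neq0$. This interval is a single block or the union of two blocks of size one.
\item We have $\langle F,s_\lambda\rangle=N(\lambda)-\sum_iN(\lambda+\alpha_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be the decreasing rearrangement of $\lambda+\beta$. Its partial sums are at least those of $\lambda+\beta$, so $\kappa\rhd\lambda$. Some constituent dominates $\kappa$, and this constituent covers $\lambda$; hence it equals $\kappa$. By Brylawski's description of covers \cite{Brylawski}, $\kappa=\lambda+\varepsilon_a-\varepsilon_b$ with $a<b$, where $b=a+1$ or $\lambda_a=\lambda_b$. Since $\kappa$ is a partition, $a$ begins a block and $b$ ends one. Hence $I(i)=\{a,\ldots,b\}$ for $a\le i<b$. Comparing partial sums, $\beta$ is at most $\alpha_a+\cdots+\alpha_{b-1}$ in each coefficient. This proves (i).

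Each constituent $\kappa=\lambda+\varepsilon_a-\varepsilon_b$ above $\lambda$ is maximal, so has multiplicity $N(\kappa)$. The Kostka number $K_{\kappa\lambda}$ is $b-a$. Indeed it is $1$ if $b=a+1$, and otherwise it counts the standard tableaux of shape $(2,1^{b-a-1})$. Also $\lambda+\alpha_i$ is a rearrangement of $\kappa$ for exactly the $b-a$ indices $a\le i<b$, and every live index arises in this way. Substituting in $N(\lambda)=\langle F,s_\lambda\rangle+\sum_{\kappa\rhd\lambda}K_{\kappa\lambda}N(\kappa)$ gives (ii).
\end{proof}

Two consequences of (i) are used repeatedly:
\begin{equation}\label{eq:vanish}
N(\lambda+\alpha_i+\alpha_j)=0\quad\text{if $i=j$ or $I(i)\ne I(j)$,}
\end{equation}
and, if $i<j$ are live and $I(i)\ne I(j)$, then
\begin{equation}\label{eq:apart}
i+1\le\min I(j)\quad\text{and}\quad j\ge\max I(i).
\end{equation}

\subsection{Blocks of equal parts}

\begin{lemma}\label{lemma:types}
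Let $I$ be a block of size $k\ge3$. Let $\mathcal N$ be a feasible family whose weight agrees with $\lambda$ outside $I$. Suppose that $\mathcal N$ is non-constant on some $I$-component. Then one of the following holds.
\begin{itemize}
\item[(a)] It is non-constant on exactly two $I$-components, both standard. On each, it differs from a constant by $\pm1$ at a single element.
\item[(b)] It is non-constant on exactly one $I$-component, which is standard. There it differs from a constant by $+1$ at one element and by $-1$ at another.
\item[(c)] It is non-constant on exactly one $I$-component, which is adjoint. There it differs from a constant by $\pm1$ at a single element.
\item[(d)] We have $k=4$, and it is non-constant on exactly one $I$-component, which is $B(\varpi_2)$. There it differs from a constant at two elements, by $+1$ at both or by $-1$ at both.
\end{itemize}
\end{lemma}

\begin{proof}
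Let $I=\{a,\ldots,b\}$ and let $H(t)$ be the number of entries $a$ in $t$ minus the number of entries $b$. Along an $I$-arrow, $H$ drops by $0$ or $1$. List each $I$-component $D$ in decreasing order of $H$, breaking ties so that all arrows point forwards. Permute the multiplicities of $\mathcal N$ within each $D$ to make them weakly decreasing along the list. The resulting family $\mathcal N'$ is feasible, and its weight agrees with $\lambda$ outside $I$.

On each $D$, the function $\mathcal N'$ is a constant plus a sum of indicator functions of proper non-empty initial segments $U$. The total $\mathfrak{sl}_k$-weight of $D$ is zero. The total weight $\zeta(U)$ of a segment is dominant, by Lemma~\ref{lemma:moves}(iii). Suppose that $D=B(\sigma)$, and let $p\ge1$ be the greatest value of $H$ on $D$. The values of $H$ on $D$ are symmetric about zero. Hence the sum $H(U)$ of $H$ over $U$ is a concave function of $s=|U|$, symmetric under $s\mapsto|D|-s$. In particular $H(U)\ge p$, and so $\zeta(U)\ne0$.

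The weight of $\mathcal N'$ is therefore $\lambda+\beta$, where $\beta$ is supported on $I$, and on $I$ is weakly decreasing, non-zero and of sum zero. All its proper partial sums on $I$ are positive, so Lemma~\ref{lemma:weights}(i) gives $\beta=\varepsilon_a-\varepsilon_b$. That is,
\[ \sum_U\zeta(U)=\varpi_1+\varpi_{k-1}. \]
So either there are two segments, of weights $\varpi_1$ and $\varpi_{k-1}$, or there is one segment, of weight $\varpi_1+\varpi_{k-1}$. In all cases $H(U)\le2$.

If $s=1$ or $s=|D|-1$, then $\zeta(U)$ is $\sigma$ or its dual. So $D$ is standard when there are two segments, and adjoint when there is one.

Suppose instead that $2\le s\le|D|-2$. The second element of $D$ has $H\ge p-1$, so $2p-1\le H(U)\le2$. Thus $p=1$ and $\sigma=\varpi_r$ for some $r$. If $r\in\{1,k-1\}$, then $\zeta(U)$ is $\varpi_s$ or $\varpi_{k-s}$ with $2\le s\le k-2$, which is impossible. Otherwise $H$ takes each of the values $1$ and $-1$ exactly $\binom{k-2}{r-1}\ge2$ times. Then $H(U)\le2$ forces either $s\in\{2,|D|-2\}$ or $(k,r,s)=(4,2,3)$. In the latter case $\zeta(U)$ is $2\varpi_1$ or $2\varpi_3$, which is impossible. In the former case $\zeta(U)$ is $\varpi_{r-1}+\varpi_{r+1}$ or its dual, so $k=4$, $r=2$ and there is just one segment.

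Two segments give (a) if they lie in different components, and (b) if not. One segment gives (c) or (d).
\end{proof}

\subsection{Exceptional families}
A family of weight $\lambda$ cannot have type (b), since its $\mathfrak{sl}_k$-weight is zero. So it is exceptional exactly when it has type (c) or (d) for some block. Call a feasible family of weight $\lambda+\alpha_i$ \emph{exceptional} if $I(i)$ is a block of size at least three for which the family has type (c) or (d).

\begin{lemma}\label{lemma:exceptional}
Let $\M$ be a feasible family of weight $\lambda$.
\begin{enumerate}
\item There is at most one block for which $\M$ is exceptional.
\item If $A$ is marked in $\M$, then $\M$ is exceptional if and only if $\M^A$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\M$ is exceptional for $I$, and non-constant on the $I$-component $D$. We first show that any $j$-arrow $A$ with $\M^A$ feasible is an $I$-arrow.

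If it is not, then $I(j)$ is disjoint from $I$, by Lemma~\ref{lemma:weights}(i). By \eqref{eq:vanish} and Lemma~\ref{lemma:moves}(ii), no $I$-arrow is an ascent of $\M^A$. The weight of $\M^A$ is constant on $I$, so Lemma~\ref{lemma:moves}(iii) shows that $\M^A$ is constant on every $I$-component. The ends of $A$ lie in distinct $I$-components, and these have equal size by (C2). Hence $\M$ is non-constant on no $I$-component or on exactly two, a contradiction.

If $\M$ is also exceptional for a block $I'$, then by Lemma~\ref{lemma:moves}(iii) some $I'$-arrow $A$ is an ascent of $\M$. Then $\M^A$ is feasible, so $I'=I$. This proves (i).

Now let $A$ be marked in $\M$. It is an $I$-arrow, so by Lemma~\ref{lemma:types} and the fact that $D$ is not standard, $A$ lies in $D$ and $\M^A$ has type (c) or (d). Conversely, if $\M^A$ is exceptional, then its descent $A$ lies in the component where it is non-constant, and the values at the ends of $A$ differ by one. So $\M$ is obtained by swapping these values, and is exceptional.
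\end{proof}

\begin{proposition}\label{prop:difference}
We have
\[ \langle F,s_\lambda\rangle=\sum_\M\Bigl(K(\M)-\sum_{A\text{ marked in }\M}K(\M^A)\Bigr), \]
where $\M$ runs over the feasible non-exceptional families of weight $\lambda$.
\end{proposition}

\begin{proof}
Expand Lemma~\ref{lemma:weights}(ii) as a signed sum over feasible families. Given an exceptional family, with block $I$ of size $k$ and non-constant component $D$, consider the class of all families obtained by permuting its multiplicities on $D$. The function $K$ is constant on this class. The $\mathfrak{sl}_k$-weights of its members are those of the adjoint module, with multiplicity. This is clear in type (c); in type (d) it holds because $\bigwedge^2\bigwedge^2\mathbb C^4$ is the adjoint module of $\mathfrak{sl}_4$. So the class has $k-1$ members of weight $\lambda$, and one of weight $\lambda+\alpha_i$ for each of the $k-1$ indices with $i,i+1\in I$. These terms cancel. By Lemma~\ref{lemma:exceptional}(i), each exceptional family lies in just one such class.

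By Lemma~\ref{lemma:moves}(iii), each feasible family $\K$ of weight $\lambda+\alpha_i$ has a descent among the $i$-arrows. Taking the first, we see that $\K=\M^A$ for a unique feasible family $\M$ of weight $\lambda$ and arrow $A$ marked in $\M$. Now apply Lemma~\ref{lemma:exceptional}(ii).
\end{proof}

\section{The marked arrows form paths}\label{sec:paths}

Throughout this section $\M$ is a feasible non-exceptional family of weight $\lambda$. If an $i$-arrow is marked then $i$ is live.

\begin{lemma}\label{lemma:twomarked}
Let $I$ be a block of size $k\ge3$, and suppose that at least two $I$-arrows are marked in $\M$. Then $\M$ is constant on every $I$-component, and every marked $I$-arrow lies in a standard component.
\end{lemma}

\begin{proof}
Suppose that $\M$ is non-constant on some $I$-component. Then it has type (a), with components $C$ and $C'$. For $i,i+1\in I$, the function $\ell_i$ is constant on $I$-components and does not depend on $i$. We may therefore assume that, for every such $i$, the $i$-arrow of $C$ precedes that of $C'$.

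Let $A$ be a marked $i$-arrow with $i,i+1\in I$. The sums of $\M^A$ over $C$ and $C'$ are those of $\M$, so are not divisible by $k$. Hence $\M^A$ has type (a) with the same components. In its weight, coordinate $i$ exceeds coordinate $i+1$ by two. Each of $C$ and $C'$ contributes at most one to this difference, and the other components contribute zero. So the $i$-arrows of both $C$ and $C'$ are descents of $\M^A$, each with a drop of one. Therefore $A$ lies in $C$ and is an ascent of $\M$. But $\M$ has at most one ascent along the path $C$. This contradicts the existence of two marked $I$-arrows.

So $\M$ is constant on every $I$-component. If $A$ is a marked $I$-arrow then $\M^A$ takes two values differing by two on the component of $A$. It therefore has type (b).
\end{proof}

\begin{proposition}\label{prop:nofork}
Distinct marked arrows have distinct sources and distinct targets.
\end{proposition}

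\begin{proof}
Let $A$ be a marked $i$-arrow and $A'$ a different marked $j$-arrow, with $i\le j$. If $i=j$ the result follows from (C1). If $i<j$ and $I(i)=I(j)$, it follows from Lemma~\ref{lemma:twomarked}, since standard components are paths. So suppose that $I(i)\ne I(j)$.

Assume that $A$ and $A'$ have the same source $t$. By (C2) there is a $j$-arrow $G=(f_it\to f_jf_it)$. By \eqref{eq:apart}, $\ell_j(f_it)=\ell_j(t)-1$, so $G$ precedes $A'$. As $A'$ is marked, $G$ is not a descent of $\M^{A'}$. The families $\M^{A'}$ and $\M$ agree at both ends of $G$, so $\M(f_it)\le\M(f_jf_it)$. Passing from $\M$ to $\M^A$ lowers the left side by one and does not change the right side. Hence $G$ is an ascent of $\M^A$. By Lemma~\ref{lemma:moves}(ii) there is a feasible family of weight $\lambda+\alpha_i+\alpha_j$, contrary to \eqref{eq:vanish}.

Assume that $A$ and $A'$ have the same target $u$. By (C2) there is an $i$-arrow $G=(e_ie_ju\to e_ju)$. By \eqref{eq:apart}, $\ell_i(e_ju)=\ell_i(u)-1$. Since $\ell_i$ takes the same value at both ends of an $i$-arrow, $G$ precedes $A$. So $G$ is not a descent of $\M^A$, and $\M(e_ie_ju)\le\M(e_ju)$. Passing from $\M$ to $\M^{A'}$ raises the right side by one. Hence $G$ is an ascent of $\M^{A'}$, again contrary to \eqref{eq:vanish}.
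\end{proof}

Arrows lower weights, so they form no directed cycle. The marked arrows therefore divide $B$ into disjoint directed paths. Fix a total order on $B$, depending on $\M$, in which each path is increasing and occupies consecutive positions. The ends of a marked arrow $A=(t\to u)$ are then adjacent letters. So there is a crystal raising operator $E_A$ on fillings, which changes a letter $u$ to $t$. Call a filling of $\M$ \emph{lattice} if $E_A$ is undefined on it for every marked $A$.

\begin{theorem}\label{thm:lattice}
If $\lambda$ has depth at most one for $F_\bL$, then $\langle F_\bL,s_\lambda\rangle$ is the number of lattice fillings of feasible non-exceptional families of weight $\lambda$.
\end{theorem}

\begin{proof}
Let $A=(t\to u)$ be marked in $\M$. Since $\M^A(t)>\M^A(u)$, the inverse of $E_A$ is defined on every filling of $\M^A$. Hence $E_A$ is defined on exactly $K(\M^A)$ fillings of $\M$. By Proposition~\ref{prop:difference}, it suffices to show that $E_A$ and $E_{A'}$ are never both defined on a filling $T$ of $\M$ when $A$ and $A'$ are distinct marked arrows.

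Suppose that both are defined, where $A$ is an $i$-arrow and $A'$ is a $j$-arrow. By (C2), applied to fillings, $E_AE_{A'}T$ is defined. Its content $\mathcal N$ is a feasible family of weight $\lambda+\alpha_i+\alpha_j$. By \eqref{eq:vanish}, $i\ne j$ and $I(i)=I(j)$. This interval $I$ is then a block of size at least three, and Lemma~\ref{lemma:twomarked} applies.

If $A$ and $A'$ have no common end, then $\mathcal N$ arises from a family constant on all $I$-components by adding one at two elements and subtracting one at two others, within one or two standard components. This is none of the types in Lemma~\ref{lemma:types}.

Otherwise $A$ and $A'$ form a path on three letters, each of which occurs equally often in $T$. Consider the $\mathfrak{sl}_3$-crystal generated by $T$ on these letters. Its highest element is a filling of weight $\lambda+x\alpha_i+y\alpha_j$ with $x,y\ge1$, and Lemma~\ref{lemma:weights}(i) gives $x=y=1$. So this crystal is adjoint, and $T$ has weight zero in it. But then only one of $E_A$ and $E_{A'}$ is defined on $T$.
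\end{proof}

\section{Removing two rows}\label{sec:steps}

\subsection{Configurations}
Let $[a]=q^a+q^{a-2}+\cdots+q^{-a}$. For a partition $\rho$, let $Q_j(\rho)=\sum_x\min(j,\rho_x)$.

\begin{definition}
Let $\gamma$ and $\delta$ be partitions of $r\ge1$ and let $a\ge0$. A \emph{configuration of type $(\gamma,\delta,a)$} is a sequence of partitions $\rho^{(b)}$, indexed by $b\in\mathbb Z$, such that
\[ |\rho^{(b)}|=\sum_{x>b}\gamma_x\quad\text{and}\quad|\rho^{(-b)}|=\sum_{x>b}\delta_x\qquad\text{for $b\ge0$,} \]
and such that, for all $b$ and all $1\le j\le r$, the number
\[ p^{(b)}_j=Q_j(\rho^{(b-1)})-2Q_j(\rho^{(b)})+Q_j(\rho^{(b+1)})+\begin{cases}(a+2)j&\text{if $b=0$}\\0&\text{otherwise}\end{cases} \]
is non-negative. Let $m^{(b)}_j$ be the number of parts of $\rho^{(b)}$ equal to $j$.
\end{definition}

\begin{proposition}\label{prop:fermionic}
Summing over the configurations of type $(\gamma,\delta,a)$, we have
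\[ (s_\gamma*s_\delta)\circ[a]=\sum_\rho\ \prod_{b,j}h_{m^{(b)}_j}\circ[p^{(b)}_j]. \]
\end{proposition}

\begin{proof}
Let $w$ be the number of parts of $\delta$. Let $R$ be the sequence of $a+2$ copies of the rectangle $(w^r)$, and let
\[ \Gamma=(w+\gamma'_1,\ldots,w+\gamma'_r,\ \underbrace{w,\ldots,w}_{ar},\ w-\delta'_r,\ldots,w-\delta'_1). \]
We quote two formulas for the parabolic Kostka polynomial $K_{\Gamma,R}(q)$, whose algebraic and combinatorial definitions agree by \cite{Shimozono}.

By \cite[Theorem~6.6(i)]{Kirillov}, it equals $(s_{\gamma'}*s_{\delta'})(q,q^2,\ldots,q^{a+1})$ up to a power of $q$. Note that $s_{\gamma'}*s_{\delta'}=s_\gamma*s_\delta$.

By the main theorem of \cite{KSS}, it is a sum over the admissible configurations for the conjugates of $\Gamma$ and $R$. Here
\[ \Gamma'=\bigl((a+2)r-\delta_w,\ldots,(a+2)r-\delta_1,\gamma_1,\gamma_2,\ldots\bigr). \]
The $i$th partition in such a configuration has size $(a+2)r\min(i,w)-\Gamma'_1-\cdots-\Gamma'_i$, and the rectangles add $(a+2)\min(j,r)$ to the $j$th vacancy number at node $w$. Putting $b=i-w$, these are our configurations, and the formula reads
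\[ K_{\Gamma,R}(q)=\sum_\rho q^{c(\rho)}\prod_{b,j}\binom{p^{(b)}_j+m^{(b)}_j}{m^{(b)}_j}_{\!q},\qquad c(\rho)=\sum_{b,j}y^{(b)}_j\bigl(y^{(b)}_j-y^{(b+1)}_j\bigr), \]
where $y^{(b)}$ is the conjugate of $\rho^{(b)}$.

Since $\sum_jm^{(b)}_jQ_j(\rho^{(b')})=\sum_jy^{(b)}_jy^{(b')}_j$, we have
\[ \sum_{b,j} m^{(b)}_jp^{(b)}_j=(a+2)r-2c(\rho). \]
Also $\binom{p+l}{l}_{q^2}=q^{lp}\,h_l\circ[p]$. Hence $K_{\Gamma,R}(q^2)$ is $q^{(a+2)r}$ times the right side of the proposition. So the two sides agree up to a power of $q$. Both are invariant under $q\mapsto q^{-1}$, so they are equal.
\end{proof}

\subsection{Trees}
A \emph{coupling} of $a_1,\ldots,a_s$ is a sequence $0=c_0,c_1,\ldots,c_s$ in which each $c_l$ is one of $|c_{l-1}-a_l|,\ |c_{l-1}-a_l|+2,\ \ldots,\ c_{l-1}+a_l$. Its \emph{spin} is $c_s$. By the Clebsch--Gordan rule, $[a_1]\cdots[a_s]$ is the sum of $[c_s]$ over all couplings. Whenever we couple a set of numbers, we take their indices in a fixed order.

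\begin{definition}
Let $\gamma$ and $\delta$ be partitions of $r$. If $r=1$ there is one \emph{tree of type $(\gamma,\delta,a)$}, and its \emph{spin} is $a$. If $r\ge2$, a tree of type $(\gamma,\delta,a)$ consists of
\begin{enumerate}
\item a configuration of type $(\gamma,\delta,a)$;
\item a tree of type $\bigl((m^{(b)}_j),(m^{(b)}_j),p^{(b)}_j\bigr)$ for each $b$ and $j$ with $m^{(b)}_j>0$;
\item a coupling of the spins of these subtrees.
\end{enumerate}
Its spin is the spin of the coupling.
\end{definition}

The recursion terminates. In a configuration of type $((r),(r),a)$ only $\rho^{(0)}$ is non-empty. So each subtree has smaller $r$, unless $\rho^{(0)}=(1^r)$, in which case $a$ falls to $a+2-2r$. Since $h_l=s_{(l)}*s_{(l)}$, Proposition~\ref{prop:fermionic} and induction give
\begin{equation}\label{eq:trees}
(s_\gamma*s_\delta)\circ[a]=\sum_{\text{trees of type }(\gamma,\delta,a)}[\text{spin}].
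\end{equation}
For example, the only configuration of type $((2,1),(2,1),1)$ has $\rho^{(0)}=(2,1)$ and $\rho^{(\pm1)}=(1)$. Its subtrees have spins $0$, $1$, $2$ and $0$. So there are two trees, of spins $3$ and $1$.

\subsection{Steps}
Let $t$ be a Littlewood--Richardson tableau, possibly empty, with entries in $\{1,2\}$. Write $|t|$ for its size, $\eta(t)$ for its outer shape, and $a(t)$ for the number of entries $1$ minus the number of entries $2$.

\begin{definition}\label{defn:step}
Let $\tau$ be a partition with at most two parts, and let $\bL$ be the list of pairs $(\delta^c,\eta^c)$. For each $c$, let $t$ range over the tableaux just described that have inner shape $\eta^c$ and $\eta(t)\subseteq\mu$. A \emph{$\tau$-step} from $\bL$ consists of
\begin{enumerate}
\item partitions $\gamma^{c,t}$ and $\delta^{c,t}$ of a common size $r_{c,t}\ge0$, for each $c$ and $t$, such that $\sum r_{c,t}|t|=|\tau|$;
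\item for each $c$, a semistandard $\delta^c$-tableau, using one alphabet for each $t$, whose reading word in that alphabet is lattice of content $\gamma^{c,t}$;
\item a tree of type $(\gamma^{c,t},\delta^{c,t},a(t))$ for each $c$ and $t$ with $r_{c,t}>0$;
\item a coupling of the spins of these trees that has spin $\tau_1-\tau_2$.
\end{enumerate}
The step leads to the list of pairs $(\delta^{c,t},\eta(t))$ with $r_{c,t}>0$.
\end{definition}

\begin{proposition}\label{prop:step}
For every symmetric function $G$,
\[ \langle F_\bL,s_\tau G\rangle=\sum\langle F_{\bL'},G\rangle, \]
where the sum is over the $\tau$-steps from $\bL$, and $\bL'$ is the list to which the step leads.
\end{proposition}

\begin{proof}
Let $Z=(z_1,z_2)$ and let $Y$ be a further infinite set of variables. We must show that the coefficient of $s_\tau(Z)$ in $F_\bL(Z,Y)$ is $\sum F_{\bL'}(Y)$. By the Littlewood--Richardson rule,
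\[ s_{\mu/\eta^c}(Z,Y)=\sum_ts_{\mathrm{cont}(t)}(Z)\,s_{\mu/\eta(t)}(Y), \]
where $\mathrm{cont}(t)$ is the content of $t$. By \eqref{eq:sum} and \eqref{eq:product}, $F_\bL(Z,Y)$ is the sum, over all $\gamma^{c,t}$ and $\delta^{c,t}$, of
\[ \prod_c\Bigl\langle s_{\delta^c},\prod_ts_{\gamma^{c,t}}\Bigr\rangle\ \prod_{c,t}\bigl((s_{\gamma^{c,t}}*s_{\delta^{c,t}})\circ s_{\mathrm{cont}(t)}\bigr)(Z)\ \prod_{c,t}\bigl(s_{\delta^{c,t}}\circ s_{\mu/\eta(t)}\bigr)(Y). \]
The first product counts the choices in (ii), and the third is $F_{\bL'}(Y)$. The second has degree $|\tau|$ exactly when the condition in (i) holds. In that case its coefficient of $s_\tau(Z)$ is the coefficient of $[\tau_1-\tau_2]$ after setting $Z=(q,q^{-1})$. This substitution sends $s_{\mathrm{cont}(t)}(Z)$ to $[a(t)]$. By \eqref{eq:trees} and the Clebsch--Gordan rule, the coefficient counts the choices in (iii) and (iv).
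\end{proof}

\section{Proofs of Theorems~\ref{thm:depth} and~\ref{thm:pairs}}\label{sec:proofs}

We prove a common generalization. Let $d$ again be the number of parts of $\lambda$.

\begin{theorem}\label{thm:general}
Let $j_1<\cdots<j_k<d$ be pairwise non-consecutive indices such that no $j_l-1$ or $j_l+1$ is slack for $\lambda$. For a partition $\kappa$, let $\bar\kappa$ be obtained by deleting rows $j_l$ and $j_l+1$ for all $l$. Suppose that $\bar\kappa$ equals or covers $\bar\lambda$ for every constituent $\kappa\unrhd\lambda$, and put $\tau^l=(\lambda_{j_l},\lambda_{j_l+1})$.

Then $\langle s_\nu\circ s_\mu,s_\lambda\rangle$ is the number of ways to take a $\tau^1$-step, \ldots, a $\tau^k$-step in turn, starting at $((\nu,\varnothing))$, and then to choose, for the final list, a lattice filling of a feasible non-exceptional family of weight $\bar\lambda$.
\end{theorem}

\begin{proof}
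Let $F=s_\nu\circ s_\mu$. By Lemma~\ref{lemma:cut} and Proposition~\ref{prop:step},
\begin{equation}\label{eq:final}
\langle F,s_\lambda\rangle=\langle F,s_{\tau^1}\cdots s_{\tau^k}s_{\bar\lambda}\rangle=\sum\langle F_\bL,s_{\bar\lambda}\rangle,
\end{equation}
where the sum is over sequences of steps and $\bL$ is the final list. By Theorem~\ref{thm:lattice}, it remains to show that $\bar\lambda$ has depth at most one for each $F_\bL$.

Let $\pi\rhd\bar\lambda$ be a constituent of $F_\bL$. Then $\langle F,s_{\tau^1}\cdots s_{\tau^k}s_\pi\rangle>0$, by Proposition~\ref{prop:step}. Form a sequence $\omega$ from $\lambda$ by replacing the parts of $\bar\lambda$, in order, with those of $\pi$, padded with zeros. Then $\langle F,h_\omega\rangle>0$. So some constituent $\kappa$ of $F$ has partial sums at least those of $\omega$, and these are at least those of $\lambda$. The three sequences have equal partial sums at each $j_l\pm1$, as these indices are not slack. Deleting the paired rows gives $\bar\kappa\unrhd\pi\rhd\bar\lambda$. By hypothesis $\bar\kappa$ covers $\bar\lambda$, so $\pi=\bar\kappa$ covers $\bar\lambda$.
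\end{proof}

Theorem~\ref{thm:depth} is the case $k=0$. The claim about paths follows from Proposition~\ref{prop:nofork}. If a marked arrow is an ascent of $\M$ then $\M$ has no lattice filling. Otherwise the Littlewood--Richardson rule shows that it has $\langle s_\nu,\prod_Ps_{\M(P)}\rangle$ of them.

For Theorem~\ref{thm:pairs}, take the $j_l$ to be the slack indices. Then $\bar\kappa=\bar\lambda$ for every constituent $\kappa\unrhd\lambda$. The proof above shows that no $F_\bL$ has a constituent strictly above $\bar\lambda$. So each summand in \eqref{eq:final} is the number of all fillings of weight $\bar\lambda$. \qed

\section{Minimal constituents, complexity and Kronecker products}\label{sec:applications}

We begin at the other end of the dominance order.

\begin{corollary}
Let $\tilde\nu=\nu$ if $m$ is even and $\tilde\nu=\nu'$ if $m$ is odd. Suppose that every constituent $\kappa\lhd\lambda$ is covered by $\lambda$. Then $\langle s_\nu\circ s_\mu,s_\lambda\rangle$ is given by Theorem~\ref{thm:depth}, applied to $\tilde\nu$, $\mu'$ and $\lambda'$. Theorems~\ref{thm:pairs} and~\ref{thm:general} transfer in the same way, with columns in place of rows.
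\end{corollary}

\begin{proof}
The involution $s_\kappa\mapsto s_{\kappa'}$ sends $s_\nu\circ s_\mu$ to $s_{\tilde\nu}\circ s_{\mu'}$ \cite[\S I.8, Example~1]{Macdonald}, and conjugation reverses the dominance order.
\end{proof}

For exterior powers the first rule simply counts sets of tableaux, as do the rules in \cite{PW}.

\begin{corollary}
If $\lambda$ has depth at most one for $s_{(1^n)}\circ s_\mu$, then its multiplicity is the number of non-exceptional sets of $n$ semistandard $\mu$-tableaux, of weight $\lambda$, in which no arrow is marked.
\end{corollary}

\begin{proof}
The feasible families are the sets, each has one filling, and every marked arrow is an ascent.
\end{proof}

In the next corollary, partitions are given in unary and the hypotheses are promises about the input. We do not claim that they can be tested quickly.

\begin{corollary}
The function $\langle s_\nu\circ s_\mu,s_\lambda\rangle$ is in $\SP$ on each of the following classes of input.
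\begin{enumerate}
\item The partitions, together with indices $j_1,\ldots,j_k$ satisfying the hypotheses of Theorem~\ref{thm:general}. Here $k$ is not bounded.
\item For fixed $C$, the partitions together with their slack indices, when at most $C$ slack indices have a slack neighbour.
\end{enumerate}
\end{corollary}

\begin{proof}
Each list that occurs has at most $n$ members. In a tree of type $((r),(r),a)$ we have $\sum_jjm^{(0)}_j=r$ and $p^{(0)}_j\le ja$. So the product of the two parameters never increases on passing to a subtree. Such a tree therefore has at most $r$ leaves and depth at most $r(ra+1)$. A tree of general type has at most $2r^2$ immediate subtrees, each of this kind and with second parameter at most $(a+4)r$. Thus steps have polynomial size, and their defining conditions can be checked in polynomial time.

Marked arrows, ascents and descents each have an end in the support of the relevant family, so there are polynomially many candidates. Components can be identified and ordered by their highest tableaux, and the remaining orders can be taken lexicographically. This proves (i).

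For (ii), cut $\lambda$ at all indices that are not slack. Let $\pi$ be formed by the segments with at least three rows; it has at most $2C$ parts. By Lemma~\ref{lemma:cut} and Proposition~\ref{prop:step}, the multiplicity is a sum over sequences of steps of $\langle F_\bL,s_\pi\rangle$. Each summand is determined by $F_\bL(x_1,\ldots,x_{2C})$. As the number of variables is fixed, this polynomial can be computed in polynomial time from the Newton and Jacobi--Trudi identities.
\end{proof}

Finally we show what lies immediately beyond Theorem~\ref{thm:pairs}.

\begin{proposition}\label{prop:Kronecker}
Let $\tau^1,\ldots,\tau^k$ be partitions of $n$ with at most $p$ parts. Define $\mu$ and $\lambda$ to consist of $k$ segments of $p$ rows, the $l$th segments being
\[ (k-l+1,k-l,\ldots,k-l)\qquad\text{and}\qquad\bigl(\tau^l_1+n(k-l),\ldots,\tau^l_p+n(k-l)\bigr), \]
respectively. Then no multiple of $p$ is slack for $\lambda$, and
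\[ \langle s_\nu\circ s_\mu,s_\lambda\rangle=\langle s_\nu,s_{\tau^1}*\cdots*s_{\tau^k}\rangle. \]
\end{proposition}

\begin{proof}
Every constituent is dominated by $n\mu$, whose partial sums agree with those of $\lambda$ at multiples of $p$. This proves the first claim. Divide the variables into sets $Z_1,\ldots,Z_k$ of size $p$. By Lemma~\ref{lemma:cut}, we need the coefficient in $s_\nu\circ s_\mu$ of the product of the Schur polynomials of the segments of $\lambda$. In this multidegree, the only $\mu$-tableaux that contribute are those in which the letters of each segment fill its rows. Their generating function is $\prod_l e_p(Z_l)^{k-l}s_{(1)}(Z_l)$, where $e_p$ is the elementary symmetric polynomial. The result follows from \eqref{eq:product}.
\end{proof}

Taking $p=2$, Theorem~\ref{thm:pairs} includes the decomposition of every Kronecker product of two-row characters. Taking $p=3$, a rule that allowed slack indices to occur in consecutive pairs would decompose every product of three-row characters; we know of no positive rule for this. Taking $k=2$ with $p$ unbounded gives all Kronecker coefficients.

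Two intermediate cases also remain open. We have no rule for all partitions of depth two, nor for all $\lambda$ such that $N(\lambda+\alpha_i+\alpha_{i+1})=0$ for every $i$. In both cases the vanishing \eqref{eq:vanish}, on which Proposition~\ref{prop:nofork} rests, can fail while consecutive indices are slack.

\end{document}
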